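# Skewness and exact gluon kinematics in the BFKL description of exclusive $J/\Psi$ and $\Upsilon$ photo-production

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the kinematic corrections to the impact factor for exclusive photo-production of $J/\Psi$ and $\Upsilon$, to all orders in the Mellin variable $\omega$ conjugate to energy. We assume two-gluon exchange, conformal symmetry and the small $x$ hypothesis behind the Shuvaev transform. The skewed unintegrated gluon density then follows from the inclusive one without new parameters, with a profile that depends on the anomalous dimension $\gamma$. We give the impact factor for an arbitrary meson wave function, and in closed form in the non-relativistic limit, where we also keep the full four-momentum of the gluons. In that limit the correction equals the usual skewness factor only at $\gamma=0$ and decreases strictly with $\gamma$. At the BFKL saddle point $\gamma=1/2$ it is a suppression. For $\omega=0.3$, the usual factor overestimates the cross-section there by a factor of about two.

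## 1 Introduction

Ultra-peripheral collisions at the LHC extend the HERA measurements of $\gamma p\to Vp$, $V=J/\Psi,\Upsilon$, to momentum fractions $x$ of a few times $10^{-6}$. This makes the process a natural test of Balitsky-Fadin-Kuraev-Lipatov (BFKL) evolution [1]. Bautista, Fernandez Tellez and Hentschinski [2] combined the next-to-leading order (NLO) BFKL fits of [3] with a leading order $\gamma\to V$ impact factor and obtained a good description of the energy dependence. Later studies use the same framework as the linear benchmark in searches for gluon saturation [4,5].

The two ingredients of this description are not treated alike. The fit that gives the better normalization ("fit 2") uses an inclusive impact factor with exact gluon kinematics [6,7]. The $\gamma\to V$ impact factor instead assigns the same fraction $x=M_V^2/W^2$ to both gluons. Their true fractions $x_1,x_2$ grow with transverse momentum, which lowers the amplitude. They also differ from each other, and this skewness raises it. The authors of [2] expected the two effects to cancel to a large extent, and left their calculation as an open problem.

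The obstacle is that the skewed unintegrated gluon density is not known. Dipole model studies [9] multiply the amplitude by the factor $R_g$ of [8], which was derived for collinear gluons. Unintegrated skewed densities have been constructed from collinear ones [10], or approximated by a rescaling of $x$ [11]. Boussarie and Mehtar-Tani [12] keep all longitudinal fractions in Compton scattering, with the skewed density as an input. Kovchegov, Santiago and Sun [13] include skewness in low $x$ evolution at leading logarithmic accuracy, which does not fix factors of order one. High energy resummation of the collinear coefficient function [14] uses the impact factor at $\omega=0$. The NLO dipole calculation [15] is at fixed order and does not resum the dependence on $\omega$.

In the following we obtain the skewed density from conformal symmetry and use it to calculate the impact factor. Our tool is the conformal operator product expansion (OPE) [16], whose connection with $R_g$ was pointed out in [17]. We apply it to the two-gluon correlator away from the light cone. To our knowledge the resulting density, Eq. (9), and the impact factors, Eqs. (17), (19), (23) and (28), are new. The work is analytic and contains no fit to data.

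The paper is organized as follows. Sec. 2 derives the skewed density, the impact factor and the amplitude. Sec. 3 establishes bounds on the size of the correction, and Sec. 4 gives our conclusions. The Appendix contains the Gaussian integrals and the quark loop.

## 2 Vector meson production in the high energy limit

We consider $\gamma(q)+p(p)\to V(q')+p(p')$ at $t=0$, with $q^2=p^2=0$ and $W^2=2p\cdot q$. Then

$$q'=q+xp,\qquad x=\frac{M_V^2}{W^2},\qquad \frac{d\sigma}{dt}\Big|_{t=0}=\frac{|\mathcal A|^2}{16\pi}. \tag{1}$$

The heavy quark has mass $m$ and charge $e\hat e_f$. A bar denotes $\bar z=1-z$, and bold letters denote transverse vectors. The inclusive unintegrated gluon density is normalized as in [2] and written as

$$G(x,\mathbf k^2)=\frac1{\mathbf k^2}\int\frac{d\omega}{2\pi i}\int\frac{d\gamma}{2\pi i}\;g(\omega,\gamma)\,x^{-\omega}\left(\frac{\mathbf k^2}{M^2}\right)^{\gamma}. \tag{2}$$

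Here $M$ is a reference scale and $\mathrm{Re}\,\gamma=1/2$. The $\omega$ contour lies in $0<\mathrm{Re}\,\omega<1$, to the right of the singularities of $g$.

Our framework consists of three assumptions.

* **(A1)** The proton couples through two gluons in a color singlet, polarized along $p$, as in the inclusive impact factor of [6,7]. Pure gauge terms decouple from the quark loop.
* **(A2)** The two-gluon correlator is conformally covariant up to such gauge terms. This is the symmetry of fixed coupling evolution.
* **(A3)** The proton matrix elements of conformal primary operators can be replaced by their values at $x=0$.

The factor $R_g$ rests on (A2) and (A3) as well. Assumption (A3) concerns the non-perturbative input and can fail for general models of it [17]. In the BFKL framework it corresponds to using the same proton impact factor for inclusive and exclusive scattering, as is done in [2].

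### 2.1 The skewed BFKL unintegrated gluon density

By (A1) the correlator has the form

$$\langle p'|T A^a_\mu(y_1)A^a_\nu(y_2)|p\rangle\, dy_1^\mu dy_2^\nu=(p\cdot dy_1)(p\cdot dy_2)\,D(y_1,y_2).$$

For $p'=p$, $D$ depends only on $p\cdot y$ and $y^2$, where $y=y_1-y_2$. The density $G$ describes its restriction to the light front $q\cdot y=0$. With $\mathbf r$ the transverse part of $y$,

$$D\big|_{q\cdot y=0}\propto\int_{-\infty}^\infty dx_1\,e^{-ix_1p\cdot y}\int\frac{d^2\mathbf k}{\mathbf k^2}\,e^{i\mathbf k\cdot\mathbf r}\,G(|x_1|,\mathbf k^2). \tag{3}$$

We insert Eq. (2) and drop a term independent of $\mathbf r$, which is a pure gauge. Lorentz invariance extends the result off the light front through $\mathbf r^2\to-y^2+i0$, as for the virtuality distributions of [18]. Up to a function of $\gamma$, one Mellin component becomes

$$D_{\omega,\gamma}(y)=\Gamma(1-\omega)\sin\frac{\pi\omega}2\;|p\cdot y|^{\omega-1}\,(-y^2+i0)^{1-\gamma}. \tag{4}$$

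Closing the $\omega$ contour to the right picks up poles at $\omega=J-1$, with $J=2,4,\dots$. This gives a sum of terms

$$F_J=(p\cdot dy_1)(p\cdot dy_2)\,(p\cdot y)^{J-2}(-y^2+i0)^{1-\gamma}.$$

In the OPE, $F_J$ is the contribution of an operator $O$ of spin $J$ and dimension $d=J+2-2\gamma$. Its matrix element is the constant tensor $p_{\mu_1}\cdots p_{\mu_J}$. The operator is primary, since total derivatives have no forward matrix elements.

For $p'=(1-x)p$, (A3) multiplies the matrix element of $O$ at a point $y_0$ by $e^{-ixp\cdot y_0}$. Total derivatives of $O$ now contribute, and we have to sum them. Consider the special conformal transformation with null parameter $sp$,

$$y_i\to\frac{y_i+s\,y_i^2\,p}{\sigma_i},\qquad \sigma_i=1+2s\,p\cdot y_i.$$

Its local scale factor is $1/\sigma_i$, and it acts as

$$p\cdot dy_i\to\frac{p\cdot dy_i}{\sigma_i^2},\qquad p\cdot y\to\frac{p\cdot y}{\sigma_1\sigma_2},\qquad y^2\to\frac{y^2}{\sigma_1\sigma_2}. \tag{5}$$

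It therefore multiplies $F_J$ by $(\sigma_1\sigma_2)^{-h}$. It multiplies the matrix element $(p\cdot dy_0)^J$ of $O$ by $\sigma_0^{-2J}\sigma_0^{-(d-J)}=\sigma_0^{-2h}$. In both cases

$$h=\frac{d+J}2=2+\omega-\gamma. \tag{6}$$

The two factors are related by Feynman's formula,

$$(\sigma_1\sigma_2)^{-h}=\big\langle(u\sigma_1+\bar u\sigma_2)^{-2h}\big\rangle,\qquad \langle f\rangle\equiv\int_0^1du\,\frac{(u\bar u)^{h-1}}{B(h,h)}\,f(u). \tag{7}$$

By (A2), multiplying the matrix element of $O$ by $\varphi(p\cdot y_0)=\sigma_0^{-2h}$ thus multiplies $F_J$ by $\langle\varphi(u\,p\cdot y_1+\bar u\,p\cdot y_2)\rangle$. The OPE is linear in $\varphi$, and the expansion of $\sigma_0^{-2h}$ in $s$ contains every power of $p\cdot y_0$. The same rule therefore holds for each power, and hence for the exponential:

$$D_{\omega,\gamma}(y_1,y_2)=D_{\omega,\gamma}(y)\,\big\langle e^{-ix\,p\cdot(uy_1+\bar uy_2)}\big\rangle. \tag{8}$$

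So far $\omega=J-1$ is an integer. Up to a phase, the average equals ${}_0F_1(;h+\tfrac12;-x^2(p\cdot y)^2/16)$, which is analytic and bounded in $h$ for $\mathrm{Re}\,h\geq1/2$. The Mellin integral over Eq. (8) can thus be closed as before and reproduces the sum over $J$. This establishes Eq. (8) on the original contour.

We return to the light front and transform to momentum space. For gluon fractions $x_1$ and $x_2=x_1-x$, and using the symmetry $u\leftrightarrow\bar u$, we obtain

$$\boxed{G(x_1,x_2,\mathbf k^2)=\frac1{\mathbf k^2}\int\frac{d\omega}{2\pi i}\int\frac{d\gamma}{2\pi i}\;g(\omega,\gamma)\left(\frac{\mathbf k^2}{M^2}\right)^{\gamma}\big\langle|ux_1+\bar ux_2|^{-\omega}\big\rangle} \tag{9}$$

with profile $(u\bar u)^{1+\omega-\gamma}$. This holds for either sign of $x_1$ and $x_2$.

At $\gamma=0$ the profile is that of the Shuvaev transform in its double distribution form [8,19]. For $x_2=0$ it gives the familiar factor

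$$\langle u^{-\omega}\rangle_{\gamma=0}=\frac{B(2,2+\omega)}{B(2+\omega,2+\omega)}=\frac{2^{2\omega+3}}{\sqrt\pi}\frac{\Gamma(\omega+\frac52)}{\Gamma(\omega+4)}\equiv R_g(\omega). \tag{10}$$

The $\gamma$ dependence of $h$ is checked independently, at $\omega=0$, at the end of Appendix A.

### 2.2 The impact factor with exact gluon kinematics

The leading order amplitude of [2] reads, in momentum space,

$$\mathrm{Im}\,\mathcal A=\alpha_s\int_0^1\frac{dz}{4\pi}\,\frac{2e\hat e_f}{z\bar z}\int d^2\boldsymbol\ell_1\,d^2\boldsymbol\ell_2\;\frac{G(x,\mathbf k^2)}{\mathbf k^2}\,\Omega,\qquad \mathbf k=\boldsymbol\ell_1-\boldsymbol\ell_2, \tag{11}$$

$$\Omega=m^2(\Psi_1-\Psi_2)(\phi_1-\phi_2)+\zeta\,(\boldsymbol\ell_1\Psi_1-\boldsymbol\ell_2\Psi_2)\cdot(\boldsymbol\ell_1\phi_1-\boldsymbol\ell_2\phi_2). \tag{12}$$

Here $\zeta=z^2+\bar z^2$ and $\Psi_i=1/(\boldsymbol\ell_i^2+m^2)$. The function $\phi_i=\int\frac{d^2\mathbf r}{2\pi}e^{-i\boldsymbol\ell_i\cdot\mathbf r}\phi_T(r,z)$ is the scalar part of the meson wave function. To arrive at this form one replaces the dipole factor $1-e^{i\mathbf k\cdot\mathbf r}$ by $\frac12|1-e^{i\mathbf k\cdot\mathbf r}|^2$ and uses Parseval's identity.

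As in [6,7], we now keep the gluon momenta along $p$ exactly and neglect their component along $q$ in the quark loop. The latter is restored in Sec. 2.4. The gluon vertices then conserve $z$ and the quark helicities. We neglect the binding interaction during the time between the two exchanges.

The differences of photon wave functions in Eq. (12) describe the absorption of the first gluon by the antiquark or the quark. The differences of meson wave functions describe the emission of the second. In between, the pair has total transverse momentum $\mathbf k$ and relative momentum $\boldsymbol\kappa$, where $\boldsymbol\ell_1=\boldsymbol\kappa+z\mathbf k$ and $\boldsymbol\ell_2=\boldsymbol\kappa-\bar z\mathbf k$. It is on shell at $x_1=\hat x$, with

$$\hat x\,W^2=\frac{\boldsymbol\kappa^2+m^2}{z\bar z}+\mathbf k^2=\frac{\bar z\boldsymbol\ell_1^2+z\boldsymbol\ell_2^2+m^2}{z\bar z}. \tag{13}$$

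Its light-front energy denominator is proportional to $\hat x-x_1-i0$. The full amplitude is therefore obtained from $i\,\mathrm{Im}\,\mathcal A$ by the replacement

$$i\,G(x,\mathbf k^2)\;\to\;\frac1\pi\int_{-\infty}^\infty dx_1\,\frac{G(x_1,x_1-x,\mathbf k^2)}{\hat x-x_1-i0}. \tag{14}$$

Negative $x_1$ accounts for the crossed diagrams. The normalization is fixed by the imaginary part, $G(\hat x,\hat x-x,\mathbf k^2)$.

We insert Eq. (9), in which $ux_1+\bar ux_2=x_1-\bar ux$, and use

$$\frac1\pi\int_{-\infty}^\infty\frac{dv\,|v|^{-\omega}}{a-v-i0}=\Big(i+\tan\frac{\pi\omega}2\Big)(a-i0)^{-\omega},\qquad 0<\mathrm{Re}\,\omega<1. \tag{15}$$

This yields

$$\mathcal A=\alpha_s\int\frac{d\omega}{2\pi i}\int\frac{d\gamma}{2\pi i}\;g(\omega,\gamma)\,x^{-\omega}\Big(i+\tan\frac{\pi\omega}2\Big)\,\Phi_V(\omega,\gamma), \tag{16}$$

where $\Phi_V=\int_0^1\frac{dz}{4\pi}\Phi$ and

$$\Phi(\omega,\gamma,z)=\frac{2e\hat e_f}{z\bar z}\int\frac{d^2\boldsymbol\ell_1\,d^2\boldsymbol\ell_2}{(\mathbf k^2)^2}\left(\frac{\mathbf k^2}{M^2}\right)^\gamma\Omega\,\Big\langle\Big(\frac{\hat x}x-\bar u-i0\Big)^{-\omega}\Big\rangle. \tag{17}$$

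Since $\hat x/x$ does not depend on $W$, this is an energy independent impact factor, valid for any wave function.

For $M_V\le2m$ one has $\hat x\geq x$, and $\Phi$ is real for real arguments. The signature factor used in [2] then remains exact in the presence of skewness. For $M_V>2m$, $\Phi$ acquires an imaginary part. This is an artifact of a model in which the meson can decay into free quarks.

For the boosted Gaussian wave function of [2] we have

$$\phi_i=2\rho\,z\bar z\,\mathcal N_T\,e^{m^2\mathcal R^2/2-m^2\rho}\,e^{-\rho\boldsymbol\ell_i^2},\qquad \rho=\frac{\mathcal R^2}{8z\bar z}. \tag{18}$$

The transverse integrals are done in Appendix A. With $T=s+\rho+\tau$, they give

$$\begin{aligned}\Phi(\omega,\gamma,z)={}&4\pi^2e\hat e_f\mathcal N_T\,\frac{\rho\,e^{m^2\mathcal R^2/2-m^2\rho}}{M^{2\gamma}}\,\frac{\Gamma(\gamma)}{1-\gamma}\,\frac{(z\bar zM_V^2)^\omega}{\Gamma(\omega)}\int_0^{i\infty}d\tau\,\tau^{\omega-1}\,{}_1F_1(h;2h;z\bar zM_V^2\tau)\\&\times\int_0^\infty ds\,e^{-m^2(s+\tau)}\,T^{\gamma-2}\,\big[E(z)+E(\bar z)\big],\\[4pt] E(z)={}&\Big[m^2+\frac{\zeta(2-\gamma)}T\Big]\big[(s+\bar z\tau)(\rho+z\tau)\big]^{1-\gamma}\\&-\Big[m^2+\frac\zeta T\Big(1-\frac{(1-\gamma)z\tau}{T-z\tau}\Big)\Big]\big[z\tau(T-z\tau)\big]^{1-\gamma}.\end{aligned} \tag{19}$$

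For $\omega\to0$ the $\tau$ integral, divided by $\Gamma(\omega)$, reduces to the value at $\tau=0$. We find

$$\Phi(0,\gamma,z)=8\pi^2e\hat e_f\mathcal N_T\,\Gamma(\gamma)\Gamma(1-\gamma)\,\frac{m^2\rho^2\,e^{m^2\mathcal R^2/2-m^2\rho}}{(M^2\rho)^\gamma}\Big[U(2-\gamma,1,m^2\rho)+\zeta(2-\gamma)\,U(3-\gamma,2,m^2\rho)\Big], \tag{20}$$

with $U$ Kummer's function. This is the impact factor of [2], including the two corrections made in Eq. (29) of [5].

### 2.3 The non-relativistic limit

We now take $M_V=2m$ and $\phi_T=\phi_0\,\delta(z-\frac12)$. One of the $\boldsymbol\ell_i$ is then zero, the term proportional to $\zeta$ vanishes, and $\hat x/x=1+\mathbf k^2/(2m^2)$. Introduce

$$w=\frac{m^2}{m^2+\mathbf k^2},\qquad \alpha=2u-1.$$

Then $\hat x/x-\bar u=(1/w+\alpha)/2$, and the $\mathbf k$ integral has the weight $w^{-\gamma}(1-w)^{\gamma-1}dw$. We include this weight, normalized to one, in the angular brackets. Eq. (17) becomes

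$$\Phi_V(\omega,\gamma)=\frac{8\pi e\hat e_f\phi_0}{m^2}\left(\frac{m^2}{M^2}\right)^\gamma\Gamma(\gamma)\Gamma(1-\gamma)\,R(\omega,\gamma),\qquad R=2^\omega\Big\langle\Big(\frac1w+\alpha\Big)^{-\omega}\Big\rangle. \tag{21}$$

Since $R(0,\gamma)=1$, the factor $R$ is the complete correction to the leading order impact factor. We expand in $\alpha w$. Odd powers of $\alpha$ average to zero, while

$$\langle\alpha^{2n}\rangle=\frac{(\frac12)_n}{(h+\frac12)_n},\qquad\langle w^c\rangle=\frac{\Gamma(1-\gamma+c)}{\Gamma(1-\gamma)\Gamma(1+c)}.$$

With $b=1+\omega-\gamma$ this gives

$$R=\sum_{n=0}^\infty R_n,\qquad R_n=\frac{2^\omega\,(\omega)_{2n}}{4^n\,n!\,(b+\frac32)_n}\;\frac{\Gamma(b+2n)}{\Gamma(1-\gamma)\,\Gamma(1+\omega+2n)}. \tag{22}$$

The terms fall like $n^{-3}$, and the sum is

$$\boxed{R(\omega,\gamma)=\frac{2^\omega\,\Gamma(1+\omega-\gamma)}{\Gamma(1+\omega)\,\Gamma(1-\gamma)}\;{}_3F_2\Big(\frac\omega2,\frac b2,\frac{b+1}2;\,1+\frac\omega2,\,b+\frac32;\,1\Big)} \tag{23}$$

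### 2.4 Recoil of the quark pair

In the non-relativistic limit the last kinematic approximation, $p\cdot k=0$, can be removed. Let $k$ be the mean four-momentum of the two gluons. As shown in Appendix B, the six diagrams of the quark loop sum to a constant times

$$H(k)=\frac{\mathbf k^2}{D_+D_-},\qquad D_\pm=\Big(k\pm\frac q2\Big)^2-m^2+i0. \tag{24}$$

We combine the denominators with a Feynman parameter $\beta$, transform to position space and use Eq. (8). One Mellin component of the amplitude is then proportional to

$$\int d^4y\;|p\cdot y|^{\omega-1}\big\langle e^{-i\alpha xp\cdot y/2}\big\rangle\int_{-1}^1d\beta\,e^{-i\beta q\cdot y/2}\;Y^{1-\gamma}\,\nabla_{\mathbf r}^2K(Y). \tag{25}$$

Here $K(Y)=K_0(m\sqrt Y)$, and

$$Y=Y_\parallel+\mathbf r^2,\qquad Y_\parallel=-\frac{2(p\cdot y)(q\cdot y)}{p\cdot q}+i0.$$

Setting $p\cdot k=0$ in $H$ is the same as evaluating the correlator at $q\cdot y=0$. It replaces $Y^{1-\gamma}$ by $(\mathbf r^2)^{1-\gamma}$ and changes nothing else. After an integration by parts, the $\mathbf r$ integrals with and without recoil are, up to the common factor $-4\pi(1-\gamma)$,

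$$I(Y_\parallel)=\int_{Y_\parallel}^\infty dY\,(Y-Y_\parallel)\,Y^{-\gamma}K'(Y),\qquad I_0(Y_\parallel)=\int_{Y_\parallel}^\infty dY\,(Y-Y_\parallel)^{1-\gamma}K'(Y). \tag{26}$$

Now use $\int_a^1d\eta\,(\eta-a)^{1-\gamma}(1-\eta)^{\gamma-1}=(1-a)\,B(2-\gamma,\gamma)$ with $a=Y_\parallel/Y$. It gives

$$I(Y_\parallel)=\int_0^1d\eta\;\frac{\eta^{1-\gamma}(1-\eta)^{\gamma-1}}{B(2-\gamma,\gamma)}\;I_0(Y_\parallel/\eta). \tag{27}$$

This holds for $Y_\parallel>0$, and by analytic continuation for negative values.

We insert Eq. (27) into Eq. (25) and rescale $q\cdot y\to\eta\,q\cdot y$. The result is an average over $\eta$ of the amplitude without recoil, with a Jacobian $\eta$ and with $q\to\eta q$ in $D_\pm$. Let $X=(x_1+x_2)/2$, so that $k\cdot q=2m^2X/x$. The hard factor at fixed $\eta$ is

$$\frac{\eta\,\mathbf k^2}{(m^2/w)^2-\eta^2(2m^2X/x)^2}=\frac{xw\,\mathbf k^2}{4m^4}\left[\frac1{\hat X-X-i0}+\frac1{\hat X+X-i0}\right],\qquad\hat X=\frac x{2w\eta}.$$

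At $\eta=1$ the pole lies at $x_1=\hat x$, which confirms Eq. (14) from the covariant diagrams. For general $\eta$ the pole moves but its residue does not. Recoil therefore replaces $1/w$ by $1/(w\eta)$ in the definition of $R$. Using the moments of the weight in Eq. (27), we find that $R$ in Eq. (21) is replaced by

$$\boxed{R_{\rm rec}(\omega,\gamma)=2^\omega\Big\langle\Big(\frac1{w\eta}+\alpha\Big)^{-\omega}\Big\rangle=\sum_{n=0}^\infty R_n\;\frac{\Gamma(b+1+2n)}{\Gamma(2-\gamma)\,\Gamma(2+\omega+2n)}} \tag{28}$$

Eqs. (19) and (23) make the same kinematic approximation as fit 2 and are the ones to combine with it. Eq. (28) should be combined with a fit that also keeps the recoil.

### 2.5 The amplitude for the NLO BFKL gluon

For the gluon of [3], the $\omega$ integrand has a simple and a double pole at $\omega=\chi(\gamma)$, the collinearly improved NLO eigenvalue. We use the notation of [2] for the proton parameters $\mathcal C,\delta,Q_0$ and for the leading order eigenvalue $\chi_0$. Taking the residues in Eq. (16) gives, up to power corrections in $x$,

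$$\begin{aligned}\mathcal A=\alpha_s\int\frac{d\gamma}{2\pi i}&\left(\frac{M^2}{Q_0^2}\right)^\gamma\frac{\mathcal C\,\Gamma(\delta-\gamma)}{\pi\Gamma(\delta)}\left\{1-\frac{\bar\alpha_s^2\beta_0\chi_0(\gamma)}{8N_c}\big[\psi(\delta-\gamma)+\partial_\gamma\big]\partial_\omega\right\}\\&\times x^{-\omega}\Big(i+\tan\frac{\pi\omega}2\Big)\Phi_V(\omega,\gamma)\,\Big|_{\omega=\chi(\gamma)}.\end{aligned} \tag{29}$$

The derivatives act on the second line before $\omega$ is set to $\chi(\gamma)$. For $\mathrm{Re}\,\omega\le0$, $\Phi_V$ is defined by analytic continuation.

Replacing $\Phi_V(\omega,\gamma)$ by $\Phi_V(0,\gamma)$ returns the amplitude of [2]. Running coupling terms break conformal symmetry, so the use of Eq. (9) for them is a prescription.

## 3 Results and Discussion

In this section we work in the non-relativistic limit, with real $0<\omega<1$ and $0<\gamma<1$.

We begin with the two ends of the $\gamma$ interval. For $\gamma\to0$ the weights of $w$ and $\eta$ concentrate at 1. Both $R$ and $R_{\rm rec}$ then tend to $\langle u^{-\omega}\rangle=R_g(\omega)$, the collinear result.

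At the other end, $\Phi_V$ is proportional to $\Gamma(\gamma)\Gamma(1+\omega-\gamma)$. The anti-collinear pole has moved from $\gamma=1$ to $\gamma=1+\omega$. This is its position in the inclusive impact factor of [7], and it matches the shift required by collinear resummation [20]. Multiplying the leading order impact factor by $R_g$ leaves the pole at $\gamma=1$.

Between these limits both factors decrease strictly with $\gamma$. All $R_n$ are positive, and at fixed $\omega$

$$-\frac{\partial\ln R_n}{\partial\gamma}=\psi(b)-\psi(b-\omega)+\sum_{j=0}^{2n-1}\frac1{b+j}-\sum_{j=0}^{n-1}\frac1{b+\frac32+j}>0. \tag{30}$$

The additional factor in Eq. (28) is $\langle\eta^{\omega+2n}\rangle<1$. It also decreases with $\gamma$, because $\psi(b+1+2n)>\psi(2-\gamma)$. Hence

$$0<R_{\rm rec}(\omega,\gamma)<R(\omega,\gamma)<R_g(\omega). \tag{31}$$

The standard skewness factor is thus an overestimate for every anomalous dimension in this range.

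For the leading order kernel at fixed coupling, the amplitude at asymptotic energies is dominated by the saddle point $\gamma=1/2$. There we have

$$0.896<R(\omega,\tfrac12)<1\qquad\text{for }0<\omega\le\tfrac12. \tag{32}$$

To prove the upper bound, replace $h=\frac32+\omega$ by $\frac32$ in the average over $u$. This can only increase the terms of Eq. (22). The resulting function $f(\omega)$ is an average of exponentials in $\omega$ with fixed weights, so it is convex, and $f(0)=1$. Since $\sum_n(\frac12)_n/(n+1)!=2$, the terms of this sum with $n\geq4$ add up to $35/64$. Therefore

$$f(\tfrac12)=\frac{2\sqrt2}\pi\sum_{n=0}^\infty\frac{(\frac12)_n}{(n+1)!\,(4n+1)}<\frac{2\sqrt2}\pi\Big(1+\frac1{20}+\frac1{72}+\frac5{832}+\frac{35}{64\cdot17}\Big)<0.993.$$

Convexity then gives $f<1$ on the whole interval.

For the lower bound, keep only

$$R_0=\langle(2w)^\omega\rangle=\frac{2^\omega\,\Gamma(\frac12+\omega)}{\sqrt\pi\,\Gamma(1+\omega)}.$$

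Its logarithm is convex in $\omega$. At $\omega=0.4$ one has $R_0=0.8966$ and $\partial_\omega\ln R_0=-0.0004$. The tangent at this point gives the bound.

This answers the question raised in [2]. At the saddle point, skewness and exact kinematics together multiply the cross-section by a number between $0.8$ and $1$. By Eqs. (30) and (32), for each $\omega\le1/2$ they cancel exactly at a single value of $\gamma$ between $0$ and $1/2$. Table 1 shows the size of the effect for a typical intercept.

| $\gamma$ | 0 | 0.1 | 0.2 | 0.3 | 0.4 | 0.5 |
|---|---|---|---|---|---|---|
| $R_g$ | 1.30 | 1.30 | 1.30 | 1.30 | 1.30 | 1.30 |
| $R$ | 1.30 | 1.23 | 1.17 | 1.10 | 1.02 | 0.93 |
| $R_{\rm rec}$ | 1.30 | 1.21 | 1.12 | 1.02 | 0.93 | 0.83 |

*Table 1: Correction factors for the amplitude at $\omega=0.3$, from Eqs. (10), (22) and (28). The cross-section is multiplied by their squares.*

At $\gamma=1/2$, using $R_g$ gives a cross-section that is too large by a factor of $1.95$, or about $2.5$ if recoil is included. A correction close to one is in line with the $K$-factors between $0.8$ and $1.0$ that [2] found for fit 2 without any skewness factor.

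The correction also affects the energy dependence. At finite $W$ the dominant $\gamma$ lies below its asymptotic value and rises with energy, which lowers $R$ at fixed $\omega$. In Table 1, a shift from $\gamma=0.3$ to $0.4$ reduces the cross-section by $14\%$. This goes in the direction of the slower growth which [4] attributes to saturation. It is only an estimate, and a quantitative statement requires evaluating Eq. (29) against the data.

## 4 Outlook and Conclusions

Under assumptions (A1)–(A3) we have derived the skewed unintegrated gluon density from the inclusive one. Its profile $(u\bar u)^{1+\omega-\gamma}$ extends the Shuvaev transform to gluons with transverse momentum. With it we calculated the $\gamma\to V$ impact factor with exact gluon kinematics, for general wave functions and to all orders in $\omega$. The exclusive amplitude can now be evaluated with the same kinematic accuracy as the inclusive fit on which it is based, without an additional parameter.

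In the non-relativistic limit we obtained the correction in closed form, with and without recoil. We showed that it lies below the usual skewness factor, and that it is a suppression at the BFKL saddle point for $\omega\le1/2$. The bounds have been proved in this limit only.

Our result resums a class of corrections and is not a complete NLO impact factor. Its term linear in $\omega$ is of the same order as the NLO corrections of [15], so combining the two requires a subtraction. The $t$ dependence still has to be modeled as in [2]. The next steps are a comparison of Eq. (29) with HERA and LHC data, and the inclusion of recoil in the inclusive impact factor.

## A Integrals used for the Gaussian wave function

In Eq. (17) we write $\Psi_i=\int_0^\infty ds\,e^{-s(\boldsymbol\ell_i^2+m^2)}$ and

$$\Big\langle\Big(\frac{\hat x}x-\bar u-i0\Big)^{-\omega}\Big\rangle=\frac{(z\bar zM_V^2)^\omega}{\Gamma(\omega)}\int_0^{i\infty}d\tau\,\tau^{\omega-1}e^{-\tau(\bar z\boldsymbol\ell_1^2+z\boldsymbol\ell_2^2+m^2-i0)}\,{}_1F_1(h;2h;z\bar zM_V^2\tau).$$

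The substitution $\boldsymbol\ell_1=\mathbf c+a_2\mathbf k/T$, $\boldsymbol\ell_2=\mathbf c-a_1\mathbf k/T$, with $T=a_1+a_2$, gives

$$\int d^2\boldsymbol\ell_1\,d^2\boldsymbol\ell_2\,(\mathbf k^2)^{\gamma-2}\,e^{-a_1\boldsymbol\ell_1^2-a_2\boldsymbol\ell_2^2}=\pi^2\,\Gamma(\gamma-1)\,T^{\gamma-2}(a_1a_2)^{1-\gamma}. \tag{33}$$

An insertion of $\boldsymbol\ell_1^2$ multiplies this by $[1-(1-\gamma)a_2/a_1]/T$. An insertion of $\boldsymbol\ell_1\cdot\boldsymbol\ell_2$ multiplies it by $(2-\gamma)/T$.

These formulas hold for $\mathrm{Re}\,\gamma>1$ and $\mathrm{Re}\,\tau>0$. Since $\Omega$ vanishes like $\mathbf k^2$, the sum of all terms can be continued to $0<\mathrm{Re}\,\gamma<1$. We then let $\mathrm{Re}\,\tau\to0$.

The term $\Psi_1\phi_1$ has $(a_1,a_2)=(T-z\tau,\,z\tau)$. The term $-\Psi_1\phi_2$ has $(a_1,a_2)=(s+\bar z\tau,\,\rho+z\tau)$. The remaining two follow from $z\leftrightarrow\bar z$. With $\Gamma(\gamma-1)=-\Gamma(\gamma)/(1-\gamma)$, their sum is Eq. (19).

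Eq. (20) follows from

$$\int_0^\infty ds\,e^{-m^2s}s^{1-\gamma}(s+\rho)^{\gamma-2-j}=\Gamma(2-\gamma)\,m^{2j}\,U(2+j-\gamma,\,1+j,\,m^2\rho),\qquad j=0,1.$$

Eq. (33) also provides a check of Eq. (6) which does not use (A2) or (A3). Take the leading order overlap of two photon wave functions $1/(\boldsymbol\ell^2+\epsilon_1^2)$ and $1/(\boldsymbol\ell^2+\epsilon_2^2)$. Then $\tau=0$, and the overlap is proportional to

$$\int_0^\infty ds_1\,ds_2\,e^{-s_1\epsilon_1^2-s_2\epsilon_2^2}\,\frac{(s_1s_2)^{1-\gamma}}{(s_1+s_2)^{2-\gamma}}=\Gamma(2-\gamma)\int_0^1du\,(u\bar u)^{1-\gamma}\,(u\epsilon_1^2+\bar u\epsilon_2^2)^{\gamma-2}.$$

This is an average of the form (7) with $h=2-\gamma$, as Eq. (6) requires at $\omega=0$.

## B The quark loop with off-shell gluons

Quark and antiquark both carry momentum $P=q'/2$, with $2P\cdot p=p\cdot q$ and $P\cdot q=m^2$. The gluon momenta are $k\pm xp/2$. We write $\hat a=a_\mu\gamma^\mu$, and replace $v\bar u$ by the color singlet spin projector $\Pi=\hat\varepsilon_V^*(\hat P+m)$. The polarizations $\varepsilon$ and $\varepsilon_V$ are transverse. All terms below are given in units of $\mathrm{Tr}[\Pi\hat\varepsilon]=4m\,\varepsilon_V^*\cdot\varepsilon$.

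In four diagrams the photon is attached at an end of the quark line, and the adjacent propagator has denominator $-2m^2$. For photon attachment at the antiquark end we use

$$\hat p\,\big(\tfrac12\hat q\pm\hat k+m\big)\,\hat p=p\cdot(q\pm2k)\,\hat p,\qquad \bar u\,\hat p\,(\hat P+m)=(p\cdot q)\,\bar u.$$

The other end gives the same contribution. The four diagrams sum to

$$-\frac{p\cdot q}{m^2}\left[\frac{p\cdot(q+2k)}{D_+}+\frac{p\cdot(q-2k)}{D_-}\right]=\frac{2(p\cdot q)^2(m^2+\mathbf k^2)}{m^2D_+D_-},$$

where we used $k^2=2(p\cdot k)(q\cdot k)/(p\cdot q)-\mathbf k^2$.

In the other two diagrams the photon is attached between the gluons. Here

$$\hat p\,\Pi\,\hat p=-(p\cdot q)\,\hat\varepsilon_V^*\hat p,\qquad \mathrm{Tr}\big[\hat\varepsilon_V^*\hat p\,(\tfrac12\hat q\pm\hat k+m)\,\hat\varepsilon\,(-\tfrac12\hat q\pm\hat k+m)\big]=4m\,(p\cdot q)\,\varepsilon_V^*\cdot\varepsilon.$$

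Together they give $-2(p\cdot q)^2/(D_+D_-)$. The total is $2(p\cdot q)^2\,\mathbf k^2/(m^2D_+D_-)$, which is Eq. (24). For $p\cdot k=0$ it reduces to the form given in Appendix A of Flett et al. [14].

## References

[1] E. A. Kuraev, L. N. Lipatov, V. S. Fadin, Sov. Phys. JETP 45 (1977) 199; I. I. Balitsky, L. N. Lipatov, Sov. J. Nucl. Phys. 28 (1978) 822; V. S. Fadin, L. N. Lipatov, Phys. Lett. B 429 (1998) 127; M. Ciafaloni, G. Camici, Phys. Lett. B 430 (1998) 349.

[2] I. Bautista, A. Fernandez Tellez, M. Hentschinski, Phys. Rev. D 94 (2016) 054002, arXiv:1607.05203.

[3] M. Hentschinski, A. Sabio Vera, C. Salas, Phys. Rev. Lett. 110 (2013) 041601; Phys. Rev. D 87 (2013) 076005.

[4] A. Arroyo Garcia, M. Hentschinski, K. Kutak, arXiv:1904.04394.

[5] M. Hentschinski, R. Rangel Ramírez, arXiv:2508.11545.

[6] J. Kwieciński, A. D. Martin, A. M. Staśto, Phys. Rev. D 56 (1997) 3991.

[7] A. Białas, H. Navelet, R. Peschanski, hep-ph/0101179.

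[8] A. G. Shuvaev, K. Golec-Biernat, A. D. Martin, M. G. Ryskin, hep-ph/9902410.

[9] H. Kowalski, L. Motyka, G. Watt, Phys. Rev. D 74 (2006) 074016.

[10] A. D. Martin, M. G. Ryskin, hep-ph/0107149; L. A. Harland-Lang, arXiv:1306.6661.

[11] I. P. Ivanov, N. N. Nikolaev, A. A. Savin, Phys. Part. Nucl. 37 (2006) 1.

[12] R. Boussarie, Y. Mehtar-Tani, arXiv:2309.16576.

[13] Y. V. Kovchegov, M. G. Santiago, H. Sun, arXiv:2512.10086; arXiv:2604.24629.

[14] D. Yu. Ivanov, arXiv:0712.3193; C. A. Flett, J.-P. Lansberg, S. Nabeebaccus, M. Nefedov, P. Sznajder, J. Wagner, arXiv:2409.05738; M. Nefedov, arXiv:2607.14986.

[15] H. Mäntysaari, J. Penttala, arXiv:2204.14031.

[16] S. Ferrara, R. Gatto, A. F. Grillo, Nucl. Phys. B 34 (1971) 349; D. Müller, Phys. Rev. D 58 (1998) 054005.

[17] K. Kumerički, D. Müller, arXiv:0904.0458; arXiv:0907.1207.

[18] A. V. Radyushkin, Phys. Lett. B 735 (2014) 417.

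[19] I. V. Musatov, A. V. Radyushkin, Phys. Rev. D 61 (2000) 074027.

[20] G. P. Salam, JHEP 07 (1998) 019.
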